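\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\bH}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\hX}{\widehat X}
\newcommand{\hS}{\widehat S}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\tors}{\mathrm{tors}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Euler factors and exact forms on arithmetic jet spaces}
\author{Claude}
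\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theorem of Borger and Buium on the differentials of arithmetic
Laplacians from one-dimensional groups to forms of any degree on any smooth
projective scheme. We also classify, integrally and in every order, the linear
forms on arithmetic jet spaces that are exact at all the given primes. The
applications concern commutative group schemes, K3 surfaces, and canonical
volume forms.
\end{abstract}
\maketitle

\section{Introduction}

Arithmetic jet spaces are due to Buium \cite{char} for one prime, and to
Buium--Simanca \cite{BS} and Borger \cite{Bo} for a finite set of primes
$\cP=\{p_1,\dots,p_d\}$. Let $A_0$ be the ring of rational numbers that are
integral at $\cP$, and let $e=(1,\dots,1)$. A smooth affine $A_0$-scheme $X$
has jet spaces $\cJ^n(X)$, $n\in\Z_{\ge0}^d$, linked by commuting lifts of
Frobenius $\phi_{p_k}$. The arithmetic Laplacians of \cite{BS}, attached to
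$\G_m$ and to elliptic curves, are families of functions on the $p_k$-adic
completions of these spaces which have a common expansion along a section.

Borger and Buium \cite{BB} proved that the members of such a family are
primitives of a single algebraic $1$-form. Following them, we call a form
\emph{$\cP$-adically exact} if it is exact on the $p_k$-adic completion for
every $k$. On $i$-forms we put $F_k=\phi_{p_k}^*/p_k^i$. For an elliptic curve
with invariant differential $\omega$, and for primes $p_k\ge5$, their Theorem 7.2
says that
\[
\omega^{(2e)}=\prod_k(1-a_{p_k}F_k+p_kF_k^2)\,\omega
\]
is $\cP$-adically exact but not exact. If all reductions are ordinary, it also
says that $\omega^{(2e)}$ spans the invariant $\cP$-adically exact $1$-forms of
order $2e$.

We show that both the existence and the classification hold far more generally.
Let $S$ be a smooth projective $A_0$-scheme with geometrically irreducible
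fibres, let $X\subset S$ be an affine open set meeting every fibre, and let
$i\ge1$. Put $H_k=H^i_{\cris}(S_{\F_{p_k}}/\Z_{p_k})$, and let $\Fr_k$ be its
Frobenius. The Euler factor $L_k(T)=\det(1-T\Fr_k\mid H_k\otimes\Q)$ lies in
$\Z[T]$ by \cite{KM}, and its degree is the $i$-th Betti number $b$. Let
$h_k=\dim H^0(S_{\F_{p_k}},\Omega^i)$, and let $p_k^{t_k}$ be the exponent of the
torsion of $H_k$.

\begin{theorem}\label{A}
For every non-zero $i$-form $\omega$ on $S$, the expression
\[
\Delta\omega=\prod_{k=1}^d p_k^{\,h_k+t_k-1}L_k(F_k)\,\omega
\]
is a closed form on the whole of $\cJ^{be}(X)$. It is not exact. It is
$\cP$-adically exact, and it has a primitive on the completion along every
$A_0$-point.
\end{theorem}

For elliptic curves $\Delta\omega=\omega^{(2e)}$. For the volume form of an
abelian scheme or a K3 surface, the powers of $p_k$ again disappear. These powers
are in general needed, and they are optimal for $1$-forms on all abelian schemes
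(Remark \ref{sharp}).

A \emph{linear} $i$-form of order $\le n$ is a sum $\sum_{r\le n}F^r\eta_r$, where
$F^r=\prod F_k^{r_k}$ and the $\eta_r$ are closed $i$-forms on $S$. Write
$\cP^r=\prod p_k^{r_k}$, and let $e_k$ be the $k$-th unit vector.

\begin{theorem}\label{B}
Assume that the Hodge cohomology of $S$ is torsion free, and put
$V_k=p_k^i\Fr_k^{-1}$. The $\cP$-adically exact linear $i$-forms of order $\le n$
are precisely the forms $\sum_{r\le n}\cP^{r-e}F^r\lambda_r$, with
$\lambda_r\in H^0(S,\Omega^i)$, that satisfy the following for every $k$. The
classes defined by
\[
p_kx_r=V_kx_{r-e_k}+[\lambda_r]\qquad(r\le n;\ \ x_{r-e_k}=0\text{ if }r_k=0)
\]
lie in the lattice $H_k$, and those with $r_k=n_k$ restrict to zero in the de Rham
cohomology of the $p_k$-adic completion of $X$.
\end{theorem}

Theorem \ref{class} is the general statement, which needs neither projectivity nor
any hypothesis on torsion. Proposition \ref{products} treats products of linear
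forms, and so covers invariant forms of every degree on jet spaces of commutative
groups. The $\cP$-adically exact linear $i$-forms of all orders make up a module
$\cE^i$ over $R=A_0[p_1F_1,\dots,p_dF_d]$. In several cases we obtain more explicit
descriptions.

\begin{theorem}\label{C}\

1) For any smooth commutative group scheme with connected fibres, differentiation
identifies the $\delta_\cP$-characters with the invariant $\cP$-adically exact
$1$-forms.

2) For an abelian scheme of dimension $g$, the $R$-module $\cE^1$ has rank $g$ and
is generated in order $\le 2ge$. For an elliptic curve $\cE^1=R\,\omega^{(2e)}$,
whatever the primes and the reductions.

3) For a K3 surface with volume form $\sigma$, and for all small enough $X$, we have
$\cE^2=R\cdot\prod_kL_k^\flat(F_k)\sigma$. Here $L_k^\flat$ is the Euler factor of
the transcendental part of $H^2$ at $p_k$.
\end{theorem}

Our last result answers the question on volume forms in \cite[Remark 7.5]{BB}. It
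also shows that the expectations stated in \cite[Remark 7.4]{BB} and before
\cite[Theorem 8.2]{BB} do not hold.

\begin{theorem}\label{D}
Let $S$ be an abelian scheme or a K3 surface, let $i$ be its relative dimension, and
let $\mu_k$ be the least slope of $\Fr_k$. For $n\ne0$, the canonical volume form on
$\cJ^n(X)$ is $\cP$-adically exact if and only if, for each $k$, either $n_k\ge1$ or
$\mu_k\prod_l(n_l+1)>1$.
\end{theorem}

For one prime, the differentials of the characters of elliptic curves are computed
in \cite[Ch.~7]{book}. The characters of abelian schemes have been related to
crystalline cohomology by Borger--Saha \cite{BSa}, Gurney--Pandit--Saha \cite{GPS}
and Pandit \cite{Pa}. The one-prime case of Theorem \ref{one} for abelian schemes is,
after inverting $p$, essentially Pandit's comparison theorem. For several primes,
characters were classified in \cite{BS} for one-dimensional groups. Our main tool is
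the theory of gauges of Mazur and Berthelot--Ogus \cite{BO}. The recursion in Theorem
\ref{B} is in the spirit of Honda's theory \cite{Ho}. The factor $p^{h-1}$ in Theorem
\ref{A} has a precursor in Stienstra's version \cite{St} of the congruences of Atkin
and Swinnerton-Dyer, which concerns logarithms of Artin--Mazur formal groups.

Section 2 collects the lemmas we need on divided Frobenius operators. The
classification is proved in section 3, and Theorem \ref{A} is deduced from it in
section 4. Sections 5, 6 and 7 deal with $1$-forms and group schemes, with
Calabi--Yau schemes, and with volume forms.

\begin{remark}
The last condition in Theorem \ref{B} no longer involves jets. It asks that certain
classes lie in the kernel of restriction from $S$ to an affine open set. This kernel
is zero for $i=1$. For $i\ge2$ it depends on $X$, and we do not compute it in general.
It is studied by Caro and D'Addezio \cite{CD}, whose results are not used here.
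\end{remark}

\section{Divided Frobenius on arithmetic jet spaces}

From now on $S$ is a smooth quasi-projective $A_0$-scheme with non-empty geometrically
irreducible fibres, and $X\subset S$ is an affine open set meeting every fibre. We
will say when $S$ is assumed projective.

We recall some facts from \cite[\S\S3, 5]{BB}. The spaces $\cJ^n(X)$ are smooth and
affine, and their transition maps are smooth and surjective. The maps
$\phi^r=\prod\phi_{p_k}^{r_k}$ identify $\cJ^n(X)_\Q$ with $\prod_{r\le n}X_\Q$. Jets
may be formed one prime at a time, and the $p_l$ with $l\neq k$ are $p_k$-adic units.
So the maps $\phi^s$ also give
\begin{equation}\label{prod}
\cJ^n(X)^{\widehat{p_k}}\simeq\prod_{s\le n,\ s_k=0}J^{n_k}_{p_k}(X),
\end{equation}
where $J^j_p$ denotes the $p$-adic formal jet space. The operators $F_k$ preserve
integrality and wedge products, they commute, and $dF_k=p_kF_kd$. If $(\omega^a)$ is a
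basis of $\Omega^1_X$, then $(F^r\omega^a)_{a,\,r\le n}$ is a basis of
$\Omega^1_{\cJ^n(X)}$ \cite[Prop.~5.4]{BB}.

\begin{lemma}\label{slices}\

1) A linear form $\sum F^r\eta_r$ of degree $i\ge1$ is exact on
$\cJ^n(X)^{\widehat{p_k}}$ if and only if, for each $s$ with $s_k=0$, the form
$\nu_s=\sum_jF_k^j\eta_{s+je_k}$ is exact on $J^{n_k}_{p_k}(X)$.

2) A $\cP$-adically exact form on a smooth affine $A_0$-scheme has a primitive on the
completion along any $A_0$-point.
\end{lemma}

\begin{proof}
1) Under \eqref{prod} the form becomes $\sum_s\cP^{-is}\mathrm{pr}_s^*\nu_s$, so the
condition is sufficient. Conversely, $J^{n_k}_{p_k}(X)$ has a point over a finite
unramified extension $W$ of $\Z_{p_k}$. Fixing all coordinates but the $s$-th at this
point shows that $\nu_s$ is exact over $W$. Now apply a linear retraction
$W\to\Z_{p_k}$.

2) The completed ring is a power series ring over $A_0$. Its de Rham complex is the
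product of its homogeneous parts, which are finite free complexes. Each homogeneous
part of our form is a boundary over $\prod_k\Z_{p_k}$, hence over $A_0$ by faithful
flatness.
\end{proof}

Fix one prime $p\in\cP$ and drop the index $k$. Write $\hS,\hX$ for the $p$-adic
completions and $S_0,X_0$ for the special fibres. Choose a lift of Frobenius $\phi_0$
on $\hX$, and put $F_0=\phi_0^*/p^i$ on $i$-forms. The lift $\phi_0$ defines sections
$\hX\to J^n_p(X)$, along which $F^j\eta$ pulls back to $F_0^j\eta$.

Let $\Omega_\infty^\bullet$ be the $p$-adic completion of the union of the de Rham
complexes of the $J^n_p(X)$. The maps $J_p^{n+1}(X)\to J_p^n(X)$ have sections modulo
$p$ (see the proof of \cite[Prop.~3.4]{BB}), and these lift by smoothness. Hence a form
on $J^n_p(X)$ is exact there if and only if it is exact in $\Omega^\bullet_\infty$. In
particular, exactness does not depend on the order in which a form is viewed.

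In \'etale coordinates $y$ we have $F^j(f\,dy_I)\equiv f^{p^j}F^jdy_I \bmod p$, and the
$F^jdy_I$ are part of a basis. So for forms $\eta_j$ of degree $i\ge1$ on $\hX$,
\begin{equation}\label{indep}
\sum_jF^j\eta_j\equiv0\bmod p\quad\Longrightarrow\quad
\eta_j\equiv0\bmod p\ \text{ for all }j.
\end{equation}

The next two lemmas are of a familiar kind. We include proofs because we need them for
global forms, and for all $i$ and $p$.

\begin{lemma}\label{homotopy}
If $z$ is a closed $i$-form on $\hX$, then $Fz-F_0z$ is exact on $J^1_p(X)$.
\end{lemma}

\begin{proof}
We may assume $i\ge1$. Put $A=\cO(\hX)$ and $A'=\cO(J^1_p(X))$. Choose a surjection
$\Z_p[y_1,\dots,y_a]\to A/p$. Let $\tilde A$ be the completion along its kernel, and
lift it to a surjection $q:\tilde A\to A$. By smoothness $q$ has a section. Hence
$z=q^*\tilde z$ for a closed form $\tilde z\in\bigoplus\tilde A\,dy_I$.

The maps $\phi q,\ \phi_0q:\tilde A\to A'$ agree modulo $p$. We can pass from one to the
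other by changing the image of one variable at a time. So consider continuous maps
$\psi,\psi':\tilde A\to A'$, congruent to $\phi q$ modulo $p$, which agree on all
variables but one, say $y$, with $\psi'(y)=\psi(y)+pv$. It suffices to show that
$\psi'^*\tilde z-\psi^*\tilde z$ is $p^i$ times an exact form.

Write $\tilde z=\alpha+dy\wedge\beta$, where $\alpha,\beta$ do not involve $dy$. Let
$\partial^{[j]}=(\partial/\partial y)^j/j!$ act on coefficients. Taylor's formula gives
\[
\psi'^*\tilde z=\sum_{j\ge0}(pv)^j\psi^*(\partial^{[j]}\tilde z)
+\sum_{j\ge0}(pv)^jd(pv)\wedge\psi^*(\partial^{[j]}\beta).
\]
Since $\tilde z$ is closed, $\partial^{[1]}\tilde z=d\beta$, and so
$(j+1)\partial^{[j+1]}\tilde z=d\partial^{[j]}\beta$. Therefore
\[
\psi'^*\tilde z-\psi^*\tilde z
=d\sum_{j\ge0}\frac{(pv)^{j+1}}{j+1}\,\psi^*(\partial^{[j]}\beta).
\]
Each $\psi(y_l)$ is a $p$-th power modulo $p$, so $\psi^*(\partial^{[j]}\beta)$ is
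divisible by $p^{i-1}$. The numbers $p^{j+1}/(j+1)$ are divisible by $p$ and tend to $0$.
So the sum converges and is divisible by $p^i$.
\end{proof}

\begin{lemma}\label{cartier}
Let $z\in\Omega_\infty^i$ be closed. Then $Fz$ is exact if and only if $z$ is $p$ times
an exact form. The same holds for $F_0$ on $\hX$. Moreover, every form of top degree on
$\hX$ is of the shape $F_0z+d\beta$.
\end{lemma}

\begin{proof}
Modulo $p$, the operator $F$ induces the inverse Cartier map
$\Omega_\infty^j/p\to H^j(\Omega_\infty^\bullet/p)$. This is bijective for smooth
$\F_p$-algebras, and hence for their filtered unions.

We have $F(pd\gamma)=dF\gamma$. Conversely, let $Fz=d\beta$. By injectivity $z=pz'$.
Then $\beta$ is closed modulo $p$, so $\beta=F\gamma+d\epsilon+p\beta_1$ by surjectivity.
It follows that $z=pd\gamma+pz_1$ with $Fz_1=d\beta_1$. Iterating, we get
$z=pd(\gamma+p\gamma_1+\cdots)$. The same argument applies to $F_0$. The last assertion
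holds modulo $p$ by surjectivity, and follows in general by completeness.
\end{proof}

\section{Exact forms on arithmetic jet spaces}

Keep $p$ fixed and let $i\ge1$. Let $\Omega^\bullet$ be the de Rham complex of $\hS$, and
consider its subcomplex
\[
K=(p\cO\to p\Omega^1\to\dots\to p\Omega^{i-1}\to\Omega^i\to\Omega^{i+1}\to\cdots).
\]
Put $H=\bH^i(\hS,\Omega^\bullet)=H^i_{\cris}(S_0/\Z_p)$ and $N=\bH^i(\hS,K)$. The inclusion
gives $\iota:N\to H$. Multiplication by $p$ gives $u:H\to N$, and $\iota u=p$. Since
$K/p\Omega^\bullet=\Omega^{\ge i}_{S_0}$, there is an exact sequence
\begin{equation}\label{ses}
0\to H\xrightarrow{\ u\ }N\xrightarrow{\ c\ }H^0(S_0,\Omega^i_{S_0}).
\end{equation}
A closed $i$-form $\lambda$ on $\hS$ has a class $[\lambda]$ in $N$, and hence one in $H$.
Let $Z_X$ and $B_X$ be the closed and the exact $i$-forms on $\hX$. Restriction gives
\[
\rho:H\to Z_X/B_X,\qquad \rho':N\to Z_X/pB_X .
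\]
We have $\rho'(ux)=p\rho(x)$, and $\rho'(y)$ reduces modulo $p$ to $c(y)|_{X_0}$.

We use the following case of \cite[Theorems 8.8, 8.16, 8.20]{BO}. It corresponds to the
gauge equal to $1$ in degrees $<i$ and to $0$ in degrees $\ge i$, which is tame for every
$p$. Put $\gamma(j)=j+1$ for $j<i$ and $\gamma(j)=j$ for $j\ge i$, and let
\[
K'^j=\{x\in p^{\gamma(j)}\Omega^j:\ dx\in p^{\gamma(j+1)}\Omega^{j+1}\}.
\]
\emph{There is an isomorphism $\Psi:K\to K'$, in the derived category of sheaves on $S_0$,
which is compatible with the crystalline Frobenius $\Fr$ of $\Omega^\bullet$. On any open
set carrying a lift of Frobenius, $\Psi$ is given by pull-back along that lift.}

Multiplication by $p^i$ maps the canonical truncation $\tau_{\le i}\Omega^\bullet$ into
$K'$. So we may define
\[
\cV:\ H=\bH^i(\hS,\tau_{\le i}\Omega^\bullet)\xrightarrow{\ p^i\ }\bH^i(\hS,K')
\xrightarrow{\ \Psi^{-1}\ }N,\qquad V=\iota\cV .
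\]
Then $\Fr V=p^i$. The terms of $K$ and $K'$ are acyclic on $\hX$, and
$\bH^i(\hX,K')=p^iZ_X/p^iB_X$. Hence
\begin{equation}\label{key}
F_0\,\rho'(\cV x)=\rho(x)\quad\text{in }Z_X/B_X,\qquad x\in H.
\end{equation}
If $i=1$, then $\tau_{\le1}K'=p\,\tau_{\le1}\Omega^\bullet$, so $\cV$ is bijective.

\begin{proposition}\label{descent}
Let $x_0\in H$, let $z\in Z_X$ represent $\rho(x_0)$, and let $\eta_1,\dots,\eta_n$ be
closed $i$-forms on $\hS$. The form $\nu=z+\sum_{j=1}^nF^j\eta_j$ is exact on $J^n_p(X)$ if
and only if the following hold:

a) $\eta_j=p^{j-1}\lambda_j$ for forms $\lambda_j$ on $\hS$;

b) there are $x_1,\dots,x_n\in H$ with $ux_j=\cV x_{j-1}+[\lambda_j]$ for $1\le j\le n$;

c) $\rho(x_n)=0$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Let $w\in Z_X$ represent
$\rho'(\cV x_0)$. By \eqref{key} and Lemma \ref{homotopy}, $z-Fw$ is exact. So modulo exact
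forms $\nu$ equals $F\nu'$, where
\[
\nu'=(w+\eta_1)+F\eta_2+\dots+F^{n-1}\eta_n .
\]
By Lemma \ref{cartier}, $\nu$ is exact if and only if $\nu'$ is divisible by $p$ and
$\nu'/p$ is exact.

By \eqref{indep}, $\nu'$ is divisible by $p$ exactly when $w+\eta_1,\eta_2,\dots,\eta_n$
are. As $X_0$ is dense in $S_0$, this means that $\eta_2,\dots,\eta_n$ are divisible by $p$
on $\hS$ and that $c(\cV x_0+[\eta_1])=0$. By \eqref{ses}, the last equation says that
$\cV x_0+[\eta_1]=ux_1$ for a unique $x_1\in H$. In that case $(w+\eta_1)/p$ represents
$\rho(x_1)$. So $\nu'/p$ is the form attached to $x_1$ and $\eta_2/p,\dots,\eta_n/p$, and the
induction hypothesis applies to it.
\end{proof}

We now restore the index $k$. For a polynomial $\lambda=\sum\lambda_rT^r$ in $T_1,\dots,T_d$
whose coefficients are closed $i$-forms on $S$, put
\[
\langle\lambda\rangle=\sum_r\cP^{r-e}F^r\lambda_r .
\]
This is a priori a form with rational coefficients. Multiplying $\lambda$ by $T_k$ amounts
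to applying $p_kF_k$ to $\langle\lambda\rangle$.

\begin{theorem}\label{class}
The $\cP$-adically exact linear $i$-forms of order $\le n$ are precisely the
$\langle\lambda\rangle$, with $\lambda$ of multidegree $\le n$, that satisfy the following
for every $k$. There are $x_r\in H_k$, $r\le n$, such that
\begin{equation}\label{rec}
u_kx_r=\cV_kx_{r-e_k}+[\lambda_r],\qquad\text{and}\qquad
\rho_k(x_r)=0\ \text{ whenever }r_k=n_k .
\end{equation}
Here $x_{r-e_k}=0$ if $r_k=0$. The classes $x_r$ are unique.
\end{theorem}

\begin{proof}
Write a linear form as $\sum F^r\eta_r$ and put $\lambda_r=\cP^{e-r}\eta_r$. For $s_k=0$, the
form $\eta_{s+je_k}$ is $p_k^{j-1}\lambda_{s+je_k}$ times a $p_k$-adic unit independent of
$j$. By \eqref{ses}, the equation $u_kx_s=[\lambda_s]$ says that $\lambda_s$ is divisible by
$p_k$ and that $x_s$ is the class of $\lambda_s/p_k$.

Now apply Lemma \ref{slices} and Proposition \ref{descent}. If the form is $\cP$-adically
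exact, then the $\lambda_r$ are integral at every $p_k$ and \eqref{rec} holds. Conversely, if
the $\lambda_r$ are integral and \eqref{rec} holds for all $k$, then the $\eta_r$ are
integral and the form is $\cP$-adically exact. Uniqueness holds because $u_k$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
All forms on $S$ are closed. Since the Hodge cohomology is torsion free, the Hodge--de Rham
spectral sequence degenerates over $\Z_p$ and modulo $p$, and $H$ is torsion free. If
$\iota y=0$, then $c(y)$ has zero class in $H^i_{dR}(S_0)$, so $c(y)=0$. Thus $y=ux$ with
$px=0$, and $y=0$. So $\iota$ is injective, and applying it to \eqref{rec} gives the
statement.
\end{proof}

The same descent handles products. Return to one prime, and let $H^*,N^*$ be the sums of the
groups $H,N$ over all $i\ge0$. In degree $0$ we have $K=\Omega^\bullet$ and $\cV=1$. Let $Z$
be a graded algebra of closed forms on $\hS$, free of finite rank over $\Z_p$, having a basis
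whose reduction is linearly independent over the function field of $S_0$. The wedge product
makes $N^*$ a right $Z$-module. Define
\[
\begin{gathered}
\theta:H^*\otimes Z^{\otimes j}\to N^*\otimes Z^{\otimes(j-1)},\\
x\otimes\eta_1\otimes\dots\otimes\eta_j\mapsto
(\cV x\cdot\eta_1)\otimes\eta_2\otimes\dots\otimes\eta_j .
\end{gathered}
\]

\begin{proposition}\label{products}
A sum $\sum\eta_0\wedge F\eta_1\wedge\dots\wedge F^n\eta_n$, with all $\eta_j\in Z$, is exact
on $J^n_p(X)$ if and only if there are $\xi_j\in H^*\otimes Z^{\otimes(n-j)}$ with
\[
\xi_0=\sum[\eta_0]\otimes\eta_1\otimes\dots\otimes\eta_n,\qquad
(u\otimes1)\xi_j=\theta\xi_{j-1}\ \ (1\le j\le n),\qquad\rho(\xi_n)=0 .
\]
\end{proposition}

\begin{proof}
Attach to $x\otimes\eta_1\otimes\dots\otimes\eta_j$ the form
$z\wedge F\eta_1\wedge\dots\wedge F^j\eta_j$, where $z$ represents $\rho(x)$. As before, modulo
exact forms the form attached to an element $\xi$ is $F\nu'$, with
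\[
\nu'=\sum_\alpha w_\alpha\wedge F\eta_{\alpha_2}\wedge\dots\wedge F^{j-1}\eta_{\alpha_j}.
\]
Here the $\eta_{\alpha_l}$ run through a basis of $Z$, and the $w_\alpha$ represent the images
under $\rho'$ of the components of $\theta\xi$. In \'etale coordinates, the coefficient matrix
of this basis has independent rows modulo $p$. So do its Frobenius twists and their Kronecker
products. Hence $\nu'$ is divisible by $p$ exactly when all the $w_\alpha$ are, that is, when
$\theta\xi=(u\otimes1)\xi'$ for some $\xi'$. Then $\nu'/p$ is a form attached to $\xi'$. We
conclude by Lemma \ref{cartier} and induction.
\end{proof}

The right side of \eqref{prod} is the $p_k$-jet space of a power of $X$. So, on replacing $S$
by its powers, Proposition \ref{products} gives a criterion for $\cP$-adic exactness. It
applies to all invariant forms on the jet spaces of a commutative group scheme, with $Z$ the
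algebra of invariant forms.

\section{Euler factors}

\begin{proof}[Proof of Theorem \ref{A}]
Fix $p=p_k$. By \eqref{ses}, $N/uH$ has order at most $p^h$. Let $\bar H,\bar N$ be the
quotients of $H,N$ by their torsion, which are free of rank $b$. Let $p^{h'}$ be the order of
$\bar N/u\bar H$. Then $N_\tors/uH_\tors$ has order at most $p^{h-h'}$, so $N_\tors$ is killed
by $p^{h+t-h'}$.

On $H\otimes\Q$ we have $u^{-1}\cV=V/p$ and $V=p^i\Fr^{-1}$. By the Weil conjectures and
\cite{KM}, the multiset of eigenvalues of $\Fr$ is stable under
$\alpha\mapsto\bar\alpha=p^i/\alpha$. So $\det(1-TV)=L(T)$. In bases of $\bar H$ and $\bar N$
we therefore have
\begin{equation}\label{det}
\det(u-T\cV)=(\text{unit})\cdot p^{h'}L(T/p).
\end{equation}
In particular $Q(T)=p^{h+t}L(T/p)$ lies in $\Z[T]$. By Cramer's rule there is $x'\in H[T]$, of
degree $<b$, with $(u-T\cV)x'=p^{h'}L(T/p)[\omega]$ modulo torsion. Then $x=p^{h+t-h'}x'$
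satisfies
\[
(u-T\cV)\,x=Q(T)[\omega]\quad\text{in }N[T].
\]
Take $\lambda=\prod_lQ_l(T_l)\,\omega$, so that $\langle\lambda\rangle=\Delta\omega$. The
coefficients of $x(T_k)\prod_{l\ne k}Q_l(T_l)$ solve \eqref{rec} for $n=be$, and they vanish
when $r_k=b$. By Theorem \ref{class}, $\Delta\omega$ is integral and $\cP$-adically exact. It
is closed because $\omega$ is. Lemma \ref{slices} gives the primitives along points.

Finally, over $\mathbb C$ the jet space is a power of $X_{\mathbb C}$. The restriction of
$\Delta\omega$ to the factor $r=0$ is a non-zero multiple of $\omega$. This is not exact on
$X_{\mathbb C}$, because the global logarithmic forms on a good compactification inject into
cohomology \cite[3.2.13--3.2.14]{HodgeII}.
\end{proof}

\begin{remark}\label{sharp}
Let $\omega$ be non-zero modulo $p=p_k$, and suppose that $a\prod_lL_l(F_l)\omega$ is
$\cP$-adically exact. By Theorem \ref{class}, $pa\,L_k(T/p)$ has $p$-integral coefficients. By
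Gauss's lemma this means
\[
v_p(a)\ge-1+\sum_\alpha\max(0,1-v_p(\alpha)),
\]
where $\alpha$ runs over the eigenvalues of $\Fr_k$. The sum equals $h_k$, and $t_k=0$, for
$i=1$ on any curve or abelian scheme. The same is true for every $i$ on an abelian scheme with
ordinary reduction at $p_k$. In these cases the exponent in Theorem \ref{A} is the least
possible. It is also the least possible when it is $0$, since the coefficient of $\omega$ must
be integral. We do not claim minimality in the remaining cases.
\end{remark}

If one gives up the explicit polynomial, projectivity is not needed.

\begin{proposition}
Let $\omega$ be any closed $i$-form on $X$, with $i\ge1$. There are non-zero polynomials
$\Lambda_k\in\Z[T]$ such that $\prod_k\Lambda_k(p_kF_k)\omega$ is $\cP$-adically exact.
\end{proposition}

\begin{proof}
Fix $p=p_k$ and choose $\phi_0$ preserving the weak completion of $\cO(X)\otimes\Z_p$. The
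rational Monsky--Washnitzer cohomology of $X_0$ is finite dimensional \cite{Be}, and its
Frobenius eigenvalues are algebraic \cite{Ch}. So $\Lambda(pF_0)\omega$ is exact on $\hX$ for
some non-zero $\Lambda\in\Z[T]$. The operator $pF$ preserves exactness. By Lemma
\ref{homotopy} and induction, $(pF)^j\omega-(pF_0)^j\omega$ is exact for all $j$. Hence
$\Lambda(pF)\omega$ is exact, and Lemma \ref{slices} finishes the proof.
\end{proof}

\section{One-forms and commutative group schemes}

\begin{lemma}\label{hartogs}
Let $Y$ be a smooth formal $\Z_p$-scheme with irreducible special fibre, let $U\subset Y$ be a
non-empty open set, and let $f\in\cO(U)$. If $df$ extends to $Y$, then so does $f$.
Consequently $\rho$ is injective for $i=1$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is affine with \'etale coordinates and that $U$ is principal. The module
$M=\cO(U)/\cO(Y)$ is torsion free and $p$-adically separated, because $\cO(Y)/p\to\cO(U)/p$ is
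injective. The class of $f$ is killed by all derivatives, hence by all divided derivatives
$\partial^{[\alpha]}$ with $\alpha\ne0$.

Suppose this class is non-zero. Dividing it by a power of $p$, we get a non-zero element of
$M/p$ killed by the same operators. Its annihilator in $\cO(Y)/p$ is a non-zero ideal stable
under all $\partial^{[\alpha]}$. By Taylor expansion, such an ideal lies in no maximal ideal.
This is a contradiction.

For the last assertion, take an affine cover $(U_a)$ of $\hS$ with $U_0=\hX$, and a cocycle
$(\omega_a,f_{ab})$ with $\omega_b-\omega_a=df_{ab}$. If $\omega_0=df$, then $f+f_{0a}$ extends
to a primitive $f_a$ of $\omega_a$ on $U_a$. We have $f_b-f_a=f_{ab}$, so the cocycle is a
coboundary.
\end{proof}

\begin{theorem}\label{one}
Let $S$ be projective and $i=1$. Then $\cE^1$ consists of the $\langle\lambda\rangle$ such that
\begin{equation}\label{frobrel}
\sum_j\Fr_k^j[\lambda_{s+je_k}]=0\ \text{ in }H_k\qquad
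\text{for all $k$ and all $s$ with $s_k=0$.}
\end{equation}
As an $R$-module it has the same rank as $H^0(S,\Omega^1)$ has over $A_0$, and it is generated
by forms of order $\le be$.
\end{theorem}

\begin{proof}
Fix $p=p_k$ and $s$, and write $\lambda_j$ for $\lambda_{s+je_k}$. We have
$\Omega^\bullet/K=\cO_{S_0}$ and $H^0(S_0,\cO)=\F_p$. So $\iota$ is injective, and $H$ is torsion
free because $p=\iota u$. As $\cV$ is bijective, $[\lambda_j]\in VH$, and hence
$\Fr[\lambda_j]\in pH$. By Lemma \ref{hartogs}, the conditions \eqref{rec} become
\[
x_{n_k}=0,\qquad x_{j-1}=\Fr x_j-p^{-1}\Fr[\lambda_j],\qquad x_{-1}=0 .
\]
The first two can always be solved in $H$, and they give
$x_{-1}=-p^{-1}\sum_j\Fr^{j+1}[\lambda_j]$. Since $\Fr$ is injective, this proves the first
assertion.

Let $\chi_k\in\Z[T]$ be the characteristic polynomial of $\Fr_k$, which is monic of degree $b$.
Any multiple of $\chi_k(T_k)$ satisfies the $k$-th condition in \eqref{frobrel}. This gives the
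rank. Now let $\lambda$ satisfy \eqref{frobrel}, and divide:
\[
\lambda=\lambda'+\sum_jT_1^j\chi_1(T_1)q_j,
\]
where $\deg_{T_1}\lambda'<b$ and the $q_j$ do not involve $T_1$. Both $\lambda'$ and the $q_j$ are
$A_0[T_1]$-linear combinations of the coefficients of $\lambda$ with respect to $T_1$. So they
satisfy the conditions with $k\ge2$. Hence $\lambda'$ and the $\chi_1(T_1)q_j$ satisfy all the
conditions. They have degree $\le b$ in $T_1$, and their other degrees have not increased. Repeat
with $T_2,\dots,T_d$.
\end{proof}

\begin{corollary}\label{ell}
If $S$ is an elliptic curve, then $\cE^1=R\,\omega^{(2e)}$.
\end{corollary}

\begin{proof}
The polynomial $\chi_k=T^2-a_{p_k}T+p_k$ is irreducible over $\Q$, since $a_{p_k}^2<4p_k$, and
$[\omega]\ne0$ in $H_k\otimes\Q$. So $\Lambda\omega$, with $\Lambda\in A_0[T_1,\dots,T_d]$, satisfies
\eqref{frobrel} exactly when each $\chi_k(T_k)$ divides $\Lambda$. These polynomials are monic in
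different variables, so this means that their product divides $\Lambda$. Finally,
$\langle\prod\chi_k(T_k)\omega\rangle=\omega^{(2e)}$.
\end{proof}

Now let $S=G$ be a smooth commutative group scheme with connected fibres, and let $X$ contain the
origin. Let $P$ be the canonical lift of the origin to $\cJ^n(X)$. By \eqref{prod},
$\cJ^n(X)^{\widehat{p_k}}$ is open in the $p_k$-adic formal group scheme
$Y_k=\prod_sJ^{n_k}_{p_k}(G)$. As in \cite{BS}, a \emph{$\delta_\cP$-character} of order $\le n$ is a
family of homomorphisms $f_k:Y_k\to\widehat\G_a$ whose expansions along $P$ all equal one power
series $f_0$ with coefficients in $A_0$.

Let $(\omega^a)$ be a basis of the invariant $1$-forms on $G$. The $\phi^r$ are homomorphisms
\cite[Prop.~3.2]{BB}, so the $F^r\omega^a$ extend to a basis of the invariant $1$-forms on each $Y_k$.
The \emph{invariant} $1$-forms on $\cJ^n(X)$ are their $A_0$-linear combinations.

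\begin{theorem}\label{char}
If $(f_k)$ is a $\delta_\cP$-character of order $\le n$, then all the $df_k$ are restrictions of one
invariant $1$-form on $\cJ^n(X)$. This gives a bijection between the $\delta_\cP$-characters and the
invariant $\cP$-adically exact $1$-forms of order $\le n$.
\end{theorem}

\begin{proof}
The form $df_k$ is invariant, so it is a $\Z_{p_k}$-linear combination of the $F^r\omega^a$. The
coefficients are determined by the value of $df_k$ at $P$, which is the value of $df_0$. So they lie in
$A_0$ and do not depend on $k$.

Conversely, let $\nu$ be invariant and $\cP$-adically exact, and let $f_k$ be its $p_k$-adic primitive
vanishing at $P$. By Lemma \ref{hartogs}, $f_k$ extends to $Y_k$. The function
$f_k(x+y)-f_k(x)-f_k(y)$ has zero differential and vanishes at the origin, so it is zero. By Lemma
\ref{slices}, $\nu$ has a primitive $f_0$ along $P$ that vanishes at $P$. This is the expansion of every
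$f_k$, by uniqueness of normalized primitives.
\end{proof}

Theorems \ref{one} and \ref{char} and Corollary \ref{ell} prove assertions 1) and 2) of Theorem \ref{C}.

\section{Calabi--Yau schemes and K3 surfaces}

In this section $S$ is projective of relative dimension $m\ge1$, with torsion-free Hodge cohomology and a
volume form $\omega$. Abelian schemes and K3 surfaces are examples. We take $i=m$. Then $h_k=1$, $t_k=0$,
the group $N$ is torsion free, and $N/uH=\F_p[\omega]$.

Factor $L_k$ into $\Q$-irreducible polynomials with constant term $1$. Let $L_k^\flat$ be the product, with
multiplicities, of those factors that have a reciprocal root of $p_k$-adic valuation $<1$. Put
$\Delta^\flat\omega=\prod_kL_k^\flat(F_k)\omega$.

\begin{proposition}\label{bounds}
We have $R\,\Delta\omega\subset\cE^m\subset R\,\Delta^\flat\omega$.
\end{proposition}

\begin{proof}
The first inclusion follows from Theorem \ref{A}. Fix $p=p_k$, and put $Q=pL(T/p)$ and
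$Q^\flat=pL^\flat(T/p)$. The polynomial $Q/Q^\flat$ has constant term $1$ and integral reciprocal roots. So
it is a unit of $\Z_p[[T]]$, and $Q^\flat\in\Z[T]$.

By Nakayama's lemma, the cokernel of $u-T\cV:H[[T]]\to N[[T]]$ is generated by $[\omega]$. The annihilator of
a cyclic module is its Fitting ideal, which here is $(Q)$ by \eqref{det}. Thus, for $\Lambda\in\Z_p[[T]]$,
\begin{equation}\label{fitt}
\Lambda[\omega]\in(u-T\cV)H[[T]]\iff\Lambda\in Q^\flat\Z_p[[T]].
\end{equation}

Let $\langle\Lambda\omega\rangle\in\cE^m$, with $\Lambda\in A_0[T_1,\dots,T_d]$. Apply Theorem \ref{class} for all
large $n$. By \eqref{fitt}, each coefficient of $\Lambda$ with respect to the variables other than $T_k$ lies in
$Q_k^\flat\Z_{p_k}[[T_k]]$. Its quotient by $Q_k^\flat$ is a rational function over $\Q$ with no pole in the open
$p_k$-adic unit disc. Every irreducible factor of $Q_k^\flat$ has a zero in that disc, so the quotient is a
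polynomial.

Hence $\Lambda=\Lambda'\prod_kQ_k^\flat(T_k)$ for a polynomial $\Lambda'$ over $\Q$. It is $p_k$-integral, because
$\Lambda/Q_k^\flat$ is, and because $Q_l^\flat$ is a unit of $\Z_{p_k}[[T_l]]$ for $l\neq k$. So
$\langle\Lambda\omega\rangle\in R\,\Delta^\flat\omega$.
\end{proof}

For a K3 surface over $\F_p$, write $\NS$ for the geometric N\'eron--Severi group. We use two facts. First, the rank
of $\NS$ is the number of eigenvalues of $\Fr$ on $H^2$ of the form $p\zeta$, with $\zeta$ a root of unity. This is
the Tate conjecture, proved in \cite{MP} for odd $p$ and in \cite{KMP,IIK} for $p=2$. Second, the Chern class map
from $\NS/p\NS$ to de Rham cohomology is injective \cite{De}.

\begin{theorem}\label{K3}
Let $S$ be a K3 surface with volume form $\sigma$. Assume that $\Pic(X_{\bar\F_{p_k}})=0$ for every $k$. Then
$\cE^2=R\,\Delta^\flat\sigma$.
\end{theorem}

The hypothesis holds as soon as $X$ avoids finitely many curves in the special fibres, namely curves generating the
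groups $\NS$. So this is assertion 3) of Theorem \ref{C}.

\begin{proof}
By Proposition \ref{bounds} it suffices to show that $\Delta^\flat\sigma$ is $\cP$-adically exact. Fix $p=p_k$ and put
$W=W(\bar\F_p)$. The reciprocal roots of $Q/Q^\flat$ are algebraic integers all of whose conjugates have absolute value
$1$. So they are roots of unity, while no reciprocal root of $Q^\flat$ is one.

Let $H'\subset H\otimes\Q$ be the part on which $\Fr$ has eigenvalues of the form $p\zeta$. By the Tate conjecture,
$H'\otimes_{\Z_p}W=\NS\otimes W[1/p]$. On $(H\otimes\Q)/H'$ we have $\det(1-TV)=L^\flat(T)$.

By \eqref{fitt} there is $x=\sum x_jT^j\in H[[T]]$ with $(u-T\cV)x=Q^\flat[\sigma]$. That is,
$(1-TV/p)x=L^\flat(T/p)[\sigma]$. Let $n=\deg L^\flat$. Cramer's rule modulo $H'$ shows that $x_j\in H'$ for $j\ge n$.
Also $x_{j+1}=(V/p)x_j$ for $j\ge n$. So the lattice $M\subset H\cap H'$ spanned by the $x_j$ with $j\ge n$ is stable
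under $V/p=p\Fr^{-1}$. This operator is bijective on $M$, since its eigenvalues are units.

Thus $M\otimes W$ is a unit-root crystal for the semilinear extension of $\Fr/p$, and so it is spanned by its fixed
vectors. These lie in $(\NS\otimes\Q_p)\cap(H\otimes W)$. By the injectivity recalled above, this intersection is
$\NS\otimes\Z_p$. Hence $x_n$ is a $W$-linear combination of Chern classes.

These Chern classes vanish on $X_{\bar\F_p}$ by hypothesis. So $\rho(x_n)$ vanishes over $W$. Applying a linear retraction
$W\to\Z_p$ gives $\rho(x_n)=0$. Therefore the coefficients of $x(T_k)\prod_{l\ne k}Q^\flat_l(T_l)$ solve \eqref{rec} for
$\lambda=\prod_lQ_l^\flat(T_l)\sigma$, with $n_l=\deg L_l^\flat$.
\end{proof}

\begin{remark}
Let $S$ be the Kummer surface of a product $E\times\tilde E$ of elliptic curves with ordinary reduction at the odd primes
$p_k$. It is expected in \cite[Remark 8.3]{BB} that $\cE^2$ has no non-zero element of order $\le2e$. Let $\alpha_k$ and
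$\tilde\alpha_k$ be the unit roots of the two curves at $p_k$. The degree of $L_k^\flat$ is that of
$\alpha_k\tilde\alpha_k$. It is $2$ if $\Q(\alpha_k)=\Q(\tilde\alpha_k)$, and $4$ otherwise. By Proposition \ref{bounds},
the expectation is correct if the two fields differ for some $k$. By Theorem \ref{K3}, it fails for small $X$ if they agree
for all $k$, for instance if $E=\tilde E$.
\end{remark}

\section{Volume forms}

Suppose that $X$ has relative dimension $m\ge1$ and a volume form $\omega$. The canonical volume form on $\cJ^n(X)$ is
$\bigwedge_{r\le n}F^r\omega$ \cite[Cor.~5.5]{BB}. The following statement contains Theorem \ref{D}.

\begin{theorem}\label{vol}\

1) If $n_k\ge1$, the canonical volume form is exact on $\cJ^n(X)^{\widehat{p_k}}$.

2) Let $S$ and $\omega$ be as in section 6, and let $n_k=0$. Put $M=\prod_l(n_l+1)$, and let $\mu$ be the least slope of
$\Fr_k$ on $H^m$. Assume $(M,\mu)\ne(1,1)$. Then the canonical volume form is exact on $\cJ^n(X)^{\widehat{p_k}}$ if and
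only if $M\mu>1$.
\end{theorem}

\begin{proof}
Put $p=p_k$. In case 1), Lemma \ref{homotopy} gives $F\omega=F_0\omega+d\beta$. Also $\omega\wedge F_0\omega=0$, since both
factors are top forms on $\hX$. So $\omega\wedge F\omega$ is exact, and the remaining factors of the volume form are closed.

In case 2), by \eqref{prod} we must decide whether the exterior product $\omega^{\boxtimes M}$ is exact on $\hX^M$. Apply
Theorem \ref{A} for the single prime $p$, and pull back along the section defined by $\phi_0$. This gives
\begin{equation}\label{LF0}
L(F_0)\omega=d\beta\quad\text{on }\hX .
\end{equation}

\emph{Assume $M\mu>1$.} Write $1/L(T)=\sum b_jT^j$, so that $v_p(b_j)\ge j\mu$. Then $\omega=\sum b_jF_0^jd\beta$, and
\[
\omega^{\boxtimes M}=\sum_{j_1,\dots,j_M}b_{j_1}\cdots b_{j_M}\,
F_0^{j_1}d\beta\boxtimes\dots\boxtimes F_0^{j_M}d\beta .
\]
Since $p^jF_0^jd\beta=dF_0^j\beta$, each product of forms here becomes exact after multiplication by $p^{\min j_a}$. We have
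\[
v_p(b_{j_1}\cdots b_{j_M})-\min_aj_a\ \ge\ (\mu-1/M)\sum_aj_a ,
\]
and the right side is non-negative and tends to infinity. So the termwise primitives are integral, and their sum converges.

\emph{Assume $M\mu\le1$.} Then $\mu<1$. The polynomial $Q=pL(T/p)\in\Z[T]$ has constant term $p$ and a zero in the open unit
disc. So it is non-zero modulo $p$. Let $g$ be the order of vanishing of its reduction at $0$. The Newton polygon gives
$\mu=1-1/g$. We can write $Q=pU_1-T^gU_2$, where $U_1,U_2\in\Z_p[T]$ have unit constant terms.

Let $D=Z_X/pB_X$, with the operator $\Phi=pF_0$. By Lemma \ref{cartier}, $\Phi$ is injective on $D$ and $\Phi D=pD$. By
\eqref{LF0}, $Q(\Phi)\omega=0$ in $D$. So for all $s\ge1$,
\[
p^sU_1(\Phi)^s\omega=\Phi^{gs}U_2(\Phi)^s\omega .
\]
If $p^s\omega$ were in $p^{gs+1}D=\Phi^{gs+1}D$, we would get $U_2(\Phi)^s\omega\in\Phi D$, and hence $\omega\in pD$. This is
false, since $\omega$ is a volume form. Therefore
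\begin{equation}\label{height}
p^s\omega\notin p^{gs+1}D\qquad(s\ge1).
\end{equation}

Suppose now that $\omega^{\boxtimes M}=d\gamma$. Write $\gamma=\gamma'+p\gamma''$, where $\gamma'$ is a finite sum of exterior
products of forms on $\hX$. In each such product, one factor has degree $m-1$ and the others have degree $m$. The differentials
of the factors of degree $m-1$ generate a subgroup $C\subset D$. It is finite, since it is killed by $p$. Choose $s$ so large
that $C\cap p^sD=C\cap p^{gs+1}D$. Then \eqref{height} gives $p^s\omega\notin C+p^{gs+1}D$.

The ring $\Z/p^{gs+1}$ is self-injective. So there is a homomorphism $\ell:D\to\Z/p^{gs+1}$ with $\ell(C)=0$ and
$p^s\ell(\omega)\ne0$. In particular $\ell(\omega)$ has valuation at most $(g-1)s$. The functional $\ell^{\otimes M}$ is defined
on the top forms of $\hX^M$. It kills $d\gamma'$ because $\ell(C)=0$, and it kills $pd\gamma''$ because $\ell$ kills $pB_X$.
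Hence $\ell(\omega)^M=0$. But $M\mu\le1$ means $M(g-1)s\le gs$, so $\ell(\omega)^M\ne0$ in $\Z/p^{gs+1}$. This contradiction
completes the proof.
\end{proof}

\begin{remark}
Let $n_k=0$. For an elliptic curve, the volume form is $p_k$-adically exact precisely when the reduction is supersingular and
$M\ge3$. For a K3 surface whose reduction has height $g\le\infty$ we have $\mu=1-1/g$. So, for $M\ge2$, exactness holds
precisely when $g\ge3$, or when $g=2$ and $M\ge3$.

For $\G_m$, with $\omega=dx/x$ and $\phi_0(x)=x^p$, the form $\omega^{\boxtimes M}$ is fixed by $F_0$. By Lemma \ref{cartier} it
is not exact. So the canonical volume form on $\cJ^n(\G_m)$ is $\cP$-adically exact if and only if $n\ge e$, as predicted in
\cite[Remark 6.5]{BB}.

The case $(M,\mu)=(1,1)$ left out of Theorem \ref{vol} has $n=0$. It concerns the form $\omega$ on $X$ itself and involves no
jets.
\end{remark}

\end{document}
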